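\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\spmn}{^{(m,n)}}
\newcommand{\Qmn}{\mathcal{Q}^{(m,n)}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Zariski multiples and seven points]
{A short proof of Shimada's theorem on Zariski multiples associated with quartic curves}
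\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shimada proved that, for unions of a smooth plane quartic with bitangents and $4$-tangent conics, the homeomorphism type determines the deformation type, and he estimated the number of types. We give a short proof of both results. Each type is exhibited as the image of one irreducible variety, an open subset of a bundle over the space of seven points in a plane. The proof uses no monodromy group, no $K3$ surface, no real quartic curve and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over $\C$, and plane curves are projective and reduced unless they are described as divisors. The \emph{homeomorphism type} of a plane curve $C$ is the topological type of the pair $(\P^2,C)$. Its \emph{combinatorial type} is obtained on replacing $\P^2$ by a tubular neighbourhood of $C$. When $N$ curves share one combinatorial type and represent $N$ homeomorphism types, they form a \emph{Zariski $N$-ple}.

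This notion goes back to Artal Bartolo~\cite{Artal}; an account of the subject is given in~\cite{Survey}. Examples made of a smooth quartic and a few of its bitangents appear in~\cite{BTY,BO}. Shimada~\cite{Sh22} allowed conics as further components and classified all the resulting curves. Our purpose is to give a short proof of his classification.

Let $Q$ be a smooth quartic. A line on which $Q$ cuts out a divisor $2a+2b$ is a \emph{bitangent}, and it is \emph{ordinary} if $a\ne b$. A \emph{$4$-tangent conic} is a smooth conic touching $Q$ at four distinct points. We fix integers $0\le m\le 28$ and $n\ge 0$, and put $r:=m+n$.

\begin{definition}\label{def:Qmn}
A \emph{$\Qmn$-curve} is a plane curve
\[
Z=Q+C_1+\dots+C_r
\]
in which $Q$ is a smooth quartic and
\begin{enumerate}[{\rm (i)}]
\item $C_1,\dots,C_m$ are ordinary bitangents and $C_{m+1},\dots,C_r$ are $4$-tangent conics of $Q$,
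\item no point lies on three components of $Z$, and
\item the curves $C_i$ meet each other transversely.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:deftype}
Let $\ZZZ\spmn$ be the space of all $\Qmn$-curves, with the classical topology induced from $|\OOO(4)|\times S^m|\OOO(1)|\times S^n|\OOO(2)|$, where $S^k$ stands for the symmetric product. Its connected components are the \emph{deformation types}.
\end{definition}

The results to be proved are Theorems~1.3 and~1.4 of~\cite{Sh22}.

\begin{theorem}[Shimada]\label{thm:main}
The homeomorphism type of a $\Qmn$-curve determines its deformation type.
\end{theorem}

\begin{theorem}[Shimada]\label{thm:main2}
Let $N\spmn$ be the number of deformation types of $\Qmn$-curves. Then
\[
\frac{d\spmn}{1451520}\le N\spmn\le d\spmn,
\qquad\text{where}\quad
d\spmn:=\binom{28}{m}\binom{n+62}{62}.
\]
\end{theorem}

The proof in~\cite{Sh22} has three substantial inputs. The first is that the monodromy group of the double planes branched along smooth quartics is the Weyl group $W(E_7)$. This refines a theorem of Harris~\cite{Harris}. The argument for it in~\cite{Sh22} was completed in~\cite{Sh25}, by means of the Picard--Lefschetz formula and the simplicity of the rotation subgroup of $W(E_7)$. The second is the theory of elliptic fibrations on $K3$ surfaces, which supplies the families of conics. The third is the classification of real quartics by Zeuthen and Klein, which is used for homeomorphisms that reverse the orientation of the curve.

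We need none of the three. We keep Shimada's invariant, namely the classes of the lifts of $C_1,\dots,C_r$ to the double plane, but we work over a different base. Over the space of quartics these classes are permuted by a monodromy group, which then has to be computed. Over the space of seven points, whose blow-up is the double plane, they are constant. The curves with prescribed classes are therefore parameterized by a Zariski open subset of a bundle with fiber $\GL_3(\C)\times(\P^1)^n$, and so they form a connected set. We never need to know when two parameters give the same curve. The families of conics come from the Riemann--Roch theorem on the double plane, and orientations are dealt with by a sign.

Several ingredients are taken from earlier work. The description of marked del Pezzo surfaces by point sets is classical~\cite{Demazure,DO}, and it is also the starting point of the monodromy computations in~\cite{Sh22,Sh25}. The lifting of homeomorphisms to the double plane follows~\cite{Sh22}. We claim no novelty for the sign either: it is known that a homeomorphism preserves the orientations of all components or reverses them all~\cite[Section~2]{ABST}, and the topological step for a related family is already simplified in~\cite{Sh25} through an observation of Artal Bartolo. For $(m,n)=(6,0)$, Bannai and Tokunaga~\cite{BT} have parameterized two of the ten deformation types explicitly, using a curve of genus~$2$ over $\C(t)$.

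In Section~\ref{sec:cover}, we state the classical facts on del Pezzo surfaces that we use, and define the invariant. In Section~\ref{sec:family}, we show that the curves with a given invariant form a connected and non-empty set. Theorems~\ref{thm:main} and~\ref{thm:main2} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:example} contains an example.

\section{The double covering of $\P^2$}\label{sec:cover}

Let $\Lambda$ be the lattice with an orthogonal basis $e_0,\dots,e_7$ such that $e_0^2=1$ and $e_i^2=-1$ for $i>0$. We put $h:=3e_0-e_1-\dots-e_7$ and
\[
\Lambda_k:=\{\,v\in\Lambda \mid v\cdot h=k,\ v^2=k-2\,\}\qquad(k=1,2).
\]
Let $W$ be the group of isometries of $\Lambda$ fixing $h$. It contains the central involution $\iota(v):=(v\cdot h)h-v$, which has no fixed point in $\Lambda_1$ or $\Lambda_2$.

We fix a second projective plane $\PP$. Let $B\subset\PP\times\dots\times\PP$ be the Zariski open set of $7$-tuples of distinct points with no three on a line and no six on a conic. We write $Y_p$ for the blow-up of $\PP$ at a $7$-tuple $p$ of distinct points. The following facts are classical; see~\cite{Demazure} or~\cite[Chapters~6 and~8]{Dolgachev}.
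\begin{itemize}
\item[(D1)] The double covering $\pi\colon Y\to\P^2$ branched along a smooth quartic is a del Pezzo surface of degree $2$, with $-K_Y=\pi^*\OOO(1)$. Conversely, a del Pezzo surface $Y$ of degree $2$ has $h^0(-K_Y)=3$, and each basis of $H^0(-K_Y)$ defines such a covering.
\item[(D2)] Every del Pezzo surface of degree $2$ is isomorphic to some $Y_p$, and $Y_p$ is a del Pezzo surface if and only if $p\in B$.
\item[(D3)] The group $W$ is $W(E_7)$, of order $2903040$. We have $|\Lambda_1|=56$ and $|\Lambda_2|=126$. (The map $v\mapsto v-h$ identifies $\Lambda_2$ with the root system $E_7$.)
\end{itemize}

Let $\pi\colon Y\to\P^2$ be the double covering branched along a smooth quartic $Q$, and let $R\subset Y$ be the ramification curve. Since $Y$ is rational, we have $\Pic Y=H_2(Y,\Z)$. A \emph{marking} of $Y$ is an isometry $\Lambda\cong\Pic Y$ sending $h$ to $-K_Y$. For $p\in B$, the pull-back of a line of $\PP$ and the seven exceptional curves give the \emph{standard marking} of $Y_p$. Thus $Y$ has markings, and $W$ permutes them transitively. We choose one and identify $\Pic Y$ with $\Lambda$.

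Let $C\subset\P^2$ be a smooth curve of degree $k\in\{1,2\}$. A \emph{lift} of $C$ is a curve $D\subset Y$ that $\pi$ maps isomorphically onto $C$. A lift exists exactly when the equation of $Q$ restricts to a square on $C\cong\P^1$, that is, when $Q$ cuts out an even divisor on $C$. In this case $\pi^*C$ is the sum of two lifts. By the projection and adjunction formulas, their classes form a pair $\{v,\iota(v)\}\subset\Lambda_k$. Since $\pi^*Q=2R$, a lift $D$ of $C$ satisfies
\begin{equation}\label{eq:contact}
D\text{ is transverse to }R
\iff
C\text{ touches }Q\text{ at }2k\text{ distinct points}.
\end{equation}

\begin{lemma}\label{lem:RR}
Let $v\in\Lambda_k$. Then $h^0(Y,v)=k$, and a general member of $|v|$ is a lift of a smooth curve of degree $k$. For $k=2$, the pencil $|v|$ has no base point.
\end{lemma}

\begin{proof}
As $h$ is ample and $(K_Y-v)\cdot h<0$, we have $h^2(Y,v)=0$. The Riemann--Roch theorem gives $h^0(Y,v)\ge 1+(v^2+v\cdot h)/2=k$.

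An effective divisor $D$ with $D\cdot h=1$ is an integral curve that maps birationally, hence isomorphically, onto a line. So it is a lift, it has $D^2=-1$, and it is the only effective divisor in its class. This settles the case $k=1$, and shows that there are only finitely many such divisors.

Let $k=2$. By what we have just seen, all but finitely many $D\in|v|$ are integral. Such a $D$ is not the pull-back of a line, because $D^2=0$. Hence it maps birationally onto an irreducible conic, and is a lift. Again because $D^2=0$, it is disjoint from all other members of $|v|$. So there is no base point. Moreover, only one member passes through a given point of $D$, whence $h^0(Y,v)=2$.
\end{proof}

\begin{lemma}\label{lem:marking}
Whichever marking is chosen, there are $p\in B$ and an isomorphism $Y\cong Y_p$ taking it to the standard marking.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:RR}, the orthogonal vectors $e_1,\dots,e_7\in\Lambda_1$ are the classes of disjoint $(-1)$-curves. Contracting them gives a smooth rational surface of Picard number one, that is, a plane. Hence $Y\cong Y_p$, and $p\in B$ by (D2). The two markings agree on $h,e_1,\dots,e_7$, so they are equal.
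\end{proof}

Let $P\spmn$ be the set of pairs consisting of an $m$-element subset of $\Lambda_1/\langle\iota\rangle$ and an $n$-element multiset in $\Lambda_2/\langle\iota\rangle$. These quotients have $28$ and $63$ elements, so
\begin{equation}\label{eq:size}
|P\spmn|=d\spmn .
\end{equation}
For a $\Qmn$-curve $Z=Q+C_1+\dots+C_r$, the classes of the lifts of the $C_i$ define an element of $P\spmn$. Indeed, distinct bitangents give distinct elements of $\Lambda_1/\langle\iota\rangle$ by Lemma~\ref{lem:RR}. As the marking varies, this element runs through a full $W$-orbit.

\begin{definition}
This orbit is the \emph{lattice type} of $Z$, and is denoted by $\tau(Z)$. We thus have a map $\tau\colon\ZZZ\spmn\to P\spmn/W$.
\end{definition}

\section{Family of curves of a given lattice type}\label{sec:family}

In this section we fix an orbit $o\in P\spmn/W$, together with vectors $v_1,\dots,v_m\in\Lambda_1$ and $v_{m+1},\dots,v_r\in\Lambda_2$ that represent one of its elements.

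\subsection{Connectedness}

\begin{proposition}\label{prop:connected}
The set $\tau^{-1}(o)$ is connected.
\end{proposition}

\begin{proof}
The surfaces $Y_p$ are the fibers of a smooth projective family $\YYY\to B$, the blow-up of $\PP\times B$ along seven disjoint sections. Every $v\in\Lambda$ defines a line bundle on $\YYY$. For $v=h,v_1,\dots,v_r$, the dimension of $H^0(Y_p,v)$ is independent of $p$, by (D1) and Lemma~\ref{lem:RR}. These spaces therefore form vector bundles on $B$~\cite[Corollary~III.12.9]{Hartshorne}. Consider the tuples
\[
t=(p;\ x_0,x_1,x_2;\ D_1,\dots,D_r),
\]
where $p\in B$, the $x_j$ are a basis of $H^0(Y_p,h)$, and $D_i\in|v_i|$ is a divisor on $Y_p$. They form a Zariski locally trivial bundle $T\to B$ with fiber $\GL_3(\C)\times(\P^1)^n$. In particular, $T$ is a smooth irreducible variety.

For $t\in T$, let $Q_t$ be the branch curve of $\pi_t:=(x_0:x_1:x_2)\colon Y_p\to\P^2$, which is a smooth quartic by (D1). We define divisors on $\P^2$ by
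\[
C_{i,t}:=\pi_{t*}D_i,\qquad Z_t:=Q_t+C_{1,t}+\dots+C_{r,t}.
\]
Then $Q_t$ and $C_{i,t}$ depend algebraically on $t$. Indeed, the maps $\pi_t$ form a finite flat double covering $\YYY\times_BT\to\P^2\times T$; its discriminant defines $Q_t$, and the norm of a local equation of $D_i$ defines $C_{i,t}$.

If $C_{i,t}$ is smooth, then $D_i$ is a lift of it. By~\eqref{eq:contact}, the divisor $Z_t$ is thus a $\Qmn$-curve exactly when the $C_{i,t}$ are smooth and pairwise transverse, the $D_i$ are transverse to the ramification curve of $\pi_t$, and no three of $Q_t,C_{1,t},\dots,C_{r,t}$ meet. These conditions define a Zariski open subset $T^\circ\subset T$, which is connected because $T$ is irreducible.

It remains to see that the image of the continuous map $T^\circ\to\ZZZ\spmn$, $t\mapsto Z_t$, is $\tau^{-1}(o)$. By construction $\tau(Z_t)=o$. Conversely, let $\tau(Z)=o$. We can choose the marking of $Y$, the numbering of the $C_i$ and their lifts $D_i$ so that $[D_i]=v_i$ for all $i$. We identify $Y$ with $Y_p$ by Lemma~\ref{lem:marking}, and take for $x_0,x_1,x_2$ the pull-backs of the coordinates of $\P^2$. This gives $t\in T^\circ$ with $Z_t=Z$.
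\end{proof}

\subsection{Existence}

This subsection is needed only for the lower bound in Theorem~\ref{thm:main2}. The next lemma is known (see~\cite[Lemma~4.1]{BO}); we prove it by counting constants.

\begin{lemma}\label{lem:general}
A general quartic has only ordinary bitangents, and no three of them are concurrent.
\end{lemma}

\begin{proof}
Pointed lines depend on $3$ parameters, while fourfold contact with a given line at a given point imposes $4$ independent linear conditions on a quartic. This proves the first assertion.

Triples of concurrent lines depend on $5$ parameters. Fix one, with common point $(0:0:1)$. A smooth quartic having these lines as bitangents does not pass through that point, where it would have three tangents. Its equation is thus
\[
z^4+a_1z^3+a_2z^2+a_3z+a_4=0,
\]
with $a_j$ a form of degree $j$ in $x,y$. If a monic quartic polynomial in $z$ is a square, then its coefficients of $z^3$ and $z^2$ determine the others. Hence $a_1$ and $a_2$ determine the values of $a_3$ and $a_4$ at three distinct points $(x:y)$. These are $6$ independent conditions, and $6>5$.
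\end{proof}

\begin{proposition}\label{prop:nonempty}
The set $\tau^{-1}(o)$ is non-empty.
\end{proposition}

\begin{proof}
Take a smooth quartic $Q$ as in Lemma~\ref{lem:general}, and mark $Y$. The members of $|v_1|,\dots,|v_m|$ are lifts of $m$ distinct bitangents. Two bitangents never meet on $Q$, so these lines and $Q$ form a $\mathcal{Q}^{(m,0)}$-curve.

We add the conics one at a time. Let $Z$ be the curve obtained so far, and $v_i$ the next vector. By Lemma~\ref{lem:RR} and Bertini's theorem, a general $D\in|v_i|$ is a lift of a smooth conic $C$, misses the finite set $\pi^{-1}(\Sing Z)$, and is transverse to every irreducible component of $\pi^{-1}(Z)$. Then $C$ misses $\Sing Z$, and is $4$-tangent by~\eqref{eq:contact}. It meets the lines and conics of $Z$ only outside $Q$, where $\pi$ is \'etale, so it meets them transversely. We replace $Z$ by $Z+C$ and continue.
\end{proof}

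\section{Proof of the main results}\label{sec:proof}

\subsection{Homeomorphism types}

\begin{proposition}\label{prop:invariance}
If $\Qmn$-curves $Z$ and $Z'$ have the same homeomorphism type, then $\tau(Z)=\tau(Z')$.
\end{proposition}

\begin{proof}
Let $\sigma\colon(\P^2,Z)\to(\P^2,Z')$ be a homeomorphism. We use primes for the objects attached to $Z'$. Each singular point of $Z$ has two branches, so $Z\setminus\Sing Z$ is the set of points at which $Z$ is a topological manifold. The closures of its connected components are the irreducible components of $Z$. Hence $\sigma$ maps components to components. It maps $Q$ to $Q'$, since the other components are spheres.

As $H_1(\P^2\setminus Q,\Z)\cong\Z/4\Z$, the complement of $Q$ has only one connected unramified double covering. So $\sigma$ lifts to a homeomorphism $Y\setminus R\to Y'\setminus R'$. This extends to a homeomorphism $\tilde\sigma\colon Y\to Y'$ over $\sigma$, because the preimages of the neighbourhoods of a point of the branch curve form a neighbourhood basis of the point above it.

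Let $\varepsilon=\pm1$ be the scalar by which $\sigma$ acts on $H^2(\P^2,\Z)$. Then $\sigma$ acts on $H^4(\P^2,\Z)$ by $\varepsilon^2=1$. Thus $\sigma$, and with it $\tilde\sigma$, preserves the orientations of the $4$-manifolds. Since $-K_Y=\pi^*\OOO(1)$, we have $\tilde\sigma_*K_Y=\varepsilon K_{Y'}$. Therefore
\[
g:=\varepsilon\,\tilde\sigma_*\colon H_2(Y,\Z)\to H_2(Y',\Z)
\]
is an isometry with $g(K_Y)=K_{Y'}$.

The two lifts of $C_i$ are the closures of the connected components of $\pi^{-1}(C_i\setminus Q)$. So $\tilde\sigma$ maps a lift $D$ of $C_i$ onto a lift $D'$ of $\sigma(C_i)$, and $g[D]=\pm[D']$. The sign is $+$, because both $g[D]$ and $[D']$ have positive intersection number with $-K_{Y'}$. Consequently, if $\mu$ is a marking of $Y$, then $g\circ\mu$ is a marking of $Y'$, and with these markings $Z$ and $Z'$ define the same element of $P\spmn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
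Two $\Qmn$-curves of the same homeomorphism type lie in one fiber of $\tau$ by Proposition~\ref{prop:invariance}. This fiber is connected by Proposition~\ref{prop:connected}.
\end{proof}

\subsection{Deformation types}

We now obtain the complete classification of~\cite[Section~5]{Sh22}.

\begin{theorem}\label{thm:classification}
The map $\tau\colon\ZZZ\spmn\to P\spmn/W$ is surjective. For two $\Qmn$-curves, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item they have the same deformation type,
\item they have the same homeomorphism type,
\item they have the same lattice type.
\end{enumerate}
\end{theorem}

\begin{proof}
Surjectivity is Proposition~\ref{prop:nonempty}. The implications (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) are Propositions~\ref{prop:invariance} and~\ref{prop:connected}.

The implication (i)$\Rightarrow$(ii) is the usual topological triviality of equisingular families, whose proof we recall. The $\Qmn$-curves with numbered components form a quasi-projective variety. So two curves of one deformation type are joined by a finite chain of families $Z_s$ depending smoothly on $s\in[0,1]$. Locally, in coordinates $(x,y)$ depending smoothly on $s$, the curve $Z_s$ is empty or is given by $y=0$, $xy=0$ or $y(y-x^2)=0$. Glue the vector fields $\partial/\partial s$ of these charts by a partition of unity on $\P^2\times[0,1]$. The flow of the resulting field carries $(\P^2,Z_0)$ to $(\P^2,Z_1)$.
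\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Theorem~\ref{thm:classification}, we have $N\spmn=|P\spmn/W|$. Since $\iota$ acts trivially on $P\spmn$, each orbit has at most $|W|/2=1451520$ elements. Both bounds now follow from~\eqref{eq:size}.
\end{proof}

\begin{remark}
The parameter space of~\cite{Sh22} records, with each conic, the family to which it belongs. Forgetting this datum gives a continuous bijection onto our $\ZZZ\spmn$. This map is proper, because the complete pencils form a proper family over the space of smooth quartics. It is therefore a homeomorphism, and the two definitions of deformation type agree.
\end{remark}

\section{An example}\label{sec:example}

The subgroup $M:=2\Lambda+\Z h$ is stable under $W$, and $\iota(v)\equiv v \pmod M$ for all $v$. Hence the condition $v_1+\dots+v_r\in M$ depends only on the lattice type. For $(m,n)=(6,0)$, consider the subsets
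\[
\{e_1,\dots,e_5,\ e_6\}
\qquad\text{and}\qquad
\{e_1,\dots,e_5,\ e_0-e_6-e_7\}
\]
of $\Lambda_1$. Each consists of pairwise orthogonal vectors, so the intersection numbers of the lifts do not separate them. But the second has its sum in $M$ and the first does not. By Theorem~\ref{thm:classification}, they define a Zariski pair of degree $10$. This is the pair with equal two-graphs that was found by an orbit computation in~\cite[Section~9.1]{Sh22}.

\end{document}
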